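\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{{\mathbb T^N}}
\newcommand{\dH}{\,d\mathcal H^{N-1}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of minimality via second variation]
{A short proof of minimality via second variation\\ for a nonlocal isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acerbi, Fusco and Morini proved that a critical set of the sharp-interface
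Ohta--Kawasaki energy with positive second variation is a local minimizer in
$L^1$, with a quadratic stability estimate. We give a short proof of their
theorem, in every dimension, which uses neither the regularity theory for
almost minimizers of the perimeter nor a preliminary result for smooth
perturbations. The tools are the divergence theorem and the compact embedding
of $BV$ into $L^1$, which we apply to the mass and to the first moment of the
perturbation along the normals to the critical set.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of Ohta and Kawasaki \cite{OK}, the patterns formed by a diblock
copolymer melt result from a balance between surface tension and a long-range
repulsion. In the sharp-interface version of the model, with periodic boundary
conditions, one phase occupies a subset $F$ of the flat torus $\T=\R^N/\mathbb Z^N$
and has energy
\[
J(F):=P_\T(F)+\gamma\int_\T|\nabla v_F|^2\,dx\,.
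\]
Here $P_\T$ is the perimeter, $\gamma\ge0$, and $v_F$ is the solution with zero
average of
\[
-\Delta v_F=u_F-\int_\T u_F\,dx\,,\qquad u_F:=\chi_F-\chi_{\T\setminus F}\,.
\]
The volume of $F$ is prescribed. For many patterns one can check criticality and
linear stability, and one would like to conclude that they are local minimizers.

A set $E$ is called a \emph{regular critical set} if it is of class $C^1$ and
there is $\lambda\in\R$ such that
\begin{equation}\label{EL}
H_{\pa E}+4\gamma v_E=\lambda\qquad\text{on }\pa E
\end{equation}
in the weak sense, $H_{\pa E}$ being the sum of the principal curvatures. Such a
set is of class $C^3$, see Remark~\ref{rem:reg}. Its second variation, computed
by Choksi and Sternberg \cite{CS}, is the quadratic form
\begin{equation}\label{Q}
\begin{split}
\pa^2J(E)[\vphi]:={}&\int_{\pa E}\Bigl(|D_\tau\vphi|^2
 +\bigl(4\gamma\,\pa_\nu v_E-|B_{\pa E}|^2\bigr)\vphi^2\Bigr)\dH\\
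&+8\gamma\int_{\pa E}\int_{\pa E}G(x,y)\vphi(x)\vphi(y)\dH(x)\dH(y)\,,
\end{split}
\end{equation}
where $\nu$ is the outer unit normal, $D_\tau$ the tangential gradient,
$B_{\pa E}=D_\tau\nu$ the second fundamental form, and $G$ the Green's function
of $-\Delta$ on $\T$. To account for the volume constraint and for the invariance
of $J$ under translations, one restricts this form to
\[
T^\perp(\pa E):=\Bigl\{\vphi\in H^1(\pa E):\ \int_{\pa E}\vphi\dH=0\,,\
\int_{\pa E}\vphi\,\nu\dH=0\Bigr\}
\]
and compares sets by means of $\alpha(E,F):=\min_x|E\triangle(x+F)|$. Our purpose
is to give a simple proof of the following result of Acerbi, Fusco and Morini
\cite[Theorem~1.1]{AFM}.

\begin{theorem}\label{th:main}
Assume that $E\subset\T$ is a regular critical set of $J$ and that
$\pa^2J(E)[\vphi]>0$ for every nonzero $\vphi\in T^\perp(\pa E)$. Then there are
$\delta>0$ and $c>0$ such that every $F\subset\T$ with $|F|=|E|$ and
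$\alpha(E,F)<\delta$ satisfies
\[
J(F)\ge J(E)+c\,\alpha(E,F)^2\,.
\]
\end{theorem}

For $\gamma=0$ this is a statement about strictly stable hypersurfaces of constant
mean curvature. In that setting, minimality among uniformly close competitors is
due to White \cite{Wh} and Grosse-Brauckmann \cite{Gr}, and minimality in $L^1$
for $N\le7$ to Morgan and Ros \cite{MR}. The proof in \cite{AFM} begins with
$W^{2,p}$-small normal graphs, which are joined to $E$ by volume-preserving flows
after a suitable translation. It then passes to $L^\infty$ and to $L^1$
perturbations through two penalized problems, whose solutions are controlled by
the regularity theory for almost minimizers of the perimeter. A related selection
principle is due to Cicalese and Leonardi \cite{CL}. The later versions of
Theorem~\ref{th:main} that we know of, such as \cite{BC,JP,Fi}, also rely on
penalization and regularity.

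The works closest to ours concern the Euclidean ball. Hensel and Laux \cite{HL}
prove the quantitative isoperimetric inequality without regularity theory. They
write the isoperimetric deficit as an excess plus a bulk term, replace the
competitor by a $BV$ graph and then by a smooth graph, and conclude with
Fuglede's expansion in spherical harmonics \cite{Fu}. Figalli and Zhang \cite{FZ}
obtain a $BV$ version of Fuglede's estimate by rearrangement and compactness.
Several of our ingredients have their source in this circle of ideas. The
splitting of the perimeter in Lemma~\ref{lm:id} is that of \cite{HL}; see also
Fusco and Julin \cite{FJ}. The excess, the distance-weighted volume and the height
function obtained by integration along normals are used by Fischer and Hensel
\cite{FH}. For the ball, \cite{FZ} contains a $W^{1,1}$ estimate for the square of
the height of a graph, and the analogue of our centering condition. Finally, to
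normalize a sequence of competitors and recover the second variation in the limit
is a classical way of proving sufficiency theorems, see \cite{He,GM}.

Let us outline the argument. Let $\s$ be a smooth truncation of the signed
distance from $\pa E$. We measure the size of a perturbation $F$ by
$\e^2=\int_{E\triangle F}|\s|\,dx$, and we translate $F$ so as to minimize this
quantity. The first order condition for the minimum provides the orthogonality
to translations. On each normal segment to $\pa E$ we then take the mass of
$\chi_F-\chi_E$, divided by $\e$, and its first moment, divided by $\e^2$. The
point of the proof is that, if $F$ violates the estimate, one application of the
divergence theorem bounds \emph{both} functions in $BV(\pa E)$. Along a sequence
of such sets they therefore converge strongly in $L^1$. Since most segments cross
$\pa F$ at most once, the limits have the form $\vphi$ and $\vphi^2/2$. The
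convergence of the first moments is what allows us to pass to the limit in the
term of the energy that has no sign. We obtain a nonzero
$\vphi\in T^\perp(\pa E)$ with $\pa^2J(E)[\vphi]\le0$, which is impossible.
The competitors are never replaced by graphs or by minimizers of another
problem, and no information on the spectrum of $\pa^2J(E)$ is needed beyond the
hypothesis. As in \cite{AFM}, the constants $\delta$ and $c$ are not explicit.

Section~\ref{sec:not} fixes the notation and contains two elementary lemmas. The
compactness theorem is proved in Section~\ref{sec:comp}, and Theorem~\ref{th:main}
is deduced from it in Section~\ref{sec:min}.

\section{Notation and auxiliary results}\label{sec:not}

From now on $E$ is a fixed regular critical set with $\pa E\ne\emptyset$
(otherwise there is nothing to prove). The letter $C$ denotes constants which may
change from line to line but do not depend on the competitor $F$, or on the index
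$h$ of a sequence. For a set $F$ of finite perimeter, $\pa^*F$ is the reduced
boundary and $\nu^F$ the outer unit normal. By a \emph{smooth set} we mean an open
set lying locally on one side of its $C^\infty$ boundary.

Besides the Gauss--Green formula, we use two standard facts about $BV$ functions.
\begin{itemize}
\item[(A)] If $P_\T(F)<\infty$, there are smooth sets $F_n$ with
$|F_n\triangle F|\to0$ and $P_\T(F_n)\to P_\T(F)$.
\item[(B)] Let $M$ be $\T$ or $\pa E$. A sequence $u_h$ is relatively compact in
$L^1(M)$ if it is bounded in $BV(M)$, that is, if $\|u_h\|_{L^1(M)}\le C$ and
$\int_Mu_h\Div_MY\le C\|Y\|_\infty$ for all $C^1$ tangent vector fields $Y$ on $M$.
\end{itemize}
For (A) see \cite[Theorem 3.42]{AFP}; the proof by mollification, the coarea
formula and Sard's theorem is the same on $\T$. Fact (B) is
\cite[Theorem 3.23]{AFP}, applied in local charts. We write $\Div_\tau$ for
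$\Div_{\pa E}$.

\begin{remark}\label{rem:reg}
The smoothness of $E$, which is implicit in \eqref{Q}, comes from classical
elliptic estimates. Since $\Delta v_E$ is bounded, $v_E\in C^{1,\beta}(\T)$ for all
$\beta<1$. By \eqref{EL}, $\pa E$ is locally a $C^1$ graph with bounded weak mean
curvature, hence a $C^{1,\beta}$ graph \cite[Theorem 7.57]{AFP}. Its mean curvature
is then of class $C^{1,\beta}$, and Schauder estimates \cite{GT} show that $\pa E$
is of class $C^{3,\beta}$.
\end{remark}

Let $d$ be the signed distance from $\pa E$, negative in $E$. We fix $r>0$ so small
that $\Phi(x,t):=x+t\nu(x)$ is a $C^2$ diffeomorphism from $\pa E\times(-2r,2r)$
onto $\{|d|<2r\}$, and we set $\cN:=\{|d|<r\}$. The projection $\pi:\cN\to\pa E$ is
Lipschitz, $d\in C^3(\cN)$, and $\nabla d=\nu\circ\pi$. If $\kappa_i$ are the
principal curvatures at $x$, the Jacobian of $\Phi$ is
$j(x,t)=\prod_i(1+t\kappa_i)$, and (see \cite[Section 14.6]{GT})
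\begin{equation}\label{Lapd}
\Delta d(\Phi(x,t))=\sum_i\frac{\kappa_i}{1+t\kappa_i}
=H_{\pa E}(x)-t\,|B_{\pa E}(x)|^2+O(t^2)\,.
\end{equation}
Choose an odd function $\theta\in C^\infty(\R)$ with $0\le\theta'\le1$,
$\theta'=1$ near $0$, and $\theta'(t)=0$ for $|t|\ge r/2$. Then
\[
\s:=\theta(d)\in C^3(\T)
\]
has the sign of $d$, $|\nabla\s|\le1$ everywhere, and $\nabla\s=\nu$ on $\pa E$.
Given $F\subset\T$, we set $w_F:=\chi_F-\chi_E$ and
\[
\cD(F):=\int_{E\triangle F}|\s|\,dx=\int_\T\s w_F\,dx\,,\qquad
\cR(F):=\int_{\pa^*F}(1-\nabla\s\cdot\nu^F)\dH\,,
\]
the second quantity being defined when $P_\T(F)<\infty$. Its integrand is
nonnegative. More precisely,
\begin{equation}\label{tilt}
|\nu^F-\nabla\s|^2\le2\,(1-\nabla\s\cdot\nu^F)\,.
\end{equation}
For every $s>0$ we have
$|E\triangle F|\le|\{|\s|<s\}|+\cD(F)/s\le Cs+\cD(F)/s$. Optimizing in $s$ gives
the first of the inequalities
\begin{equation}\label{DL1}
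|E\triangle F|^2\le C\,\cD(F)\,,\qquad \cD(F)\le \|\s\|_\infty|E\triangle F|\,,
\end{equation}
and the second one is obvious.

\begin{lemma}\label{lm:id}
Let $F\subset\T$ have finite perimeter. For every $f\in C^1(\T)$,
\begin{equation}\label{id1}
\int_{\pa^*F}f\dH-\int_{\pa E}f\dH
=\int_{\pa^*F}f\,(1-\nabla\s\cdot\nu^F)\dH+\int_\T w_F\Div(f\nabla\s)\,dx\,.
\end{equation}
Moreover, setting $z_F:=\frac12(v_F-v_E)$,
\begin{equation}\label{id2}
J(F)-J(E)-\lambda\int_\T w_F\,dx
=\cR(F)+\int_\T a\,\s w_F\,dx+4\gamma\int_\T|\nabla z_F|^2\,dx\,,
\end{equation}
where $a\in C(\T)$ does not depend on $F$ and
$a=4\gamma\,\pa_\nu v_E-|B_{\pa E}|^2$ on $\pa E$.
\end{lemma}

\begin{proof}
Formula \eqref{id1} is the Gauss--Green formula for the field $f\nabla\s$ on $F$
and on $E$. For $f=1$ it reads $P_\T(F)-P_\T(E)=\cR(F)+\int_\T w_F\Delta\s\,dx$.
Since $-\Delta z_F=w_F-\int_\T w_F\,dx$ and $v_E$ has zero average, expanding the
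square in $|\nabla v_E+2\nabla z_F|^2$ gives
\[
\int_\T|\nabla v_F|^2\,dx-\int_\T|\nabla v_E|^2\,dx
=4\int_\T v_Ew_F\,dx+4\int_\T|\nabla z_F|^2\,dx\,.
\]
Hence \eqref{id2} holds with $a\s$ replaced by
$g:=\Delta\s+4\gamma v_E-\lambda\in C^1(\T)$. By \eqref{EL} and \eqref{Lapd}, on
$\pa E$ we have $g=0$ and $\pa_\nu g=4\gamma\,\pa_\nu v_E-|B_{\pa E}|^2$. As
$\s=d$ near $\pa E$, the quotient $a:=g/\s$ extends continuously to $\pa E$ with
the value $\pa_\nu g$.
\end{proof}

Next we extend objects from $\pa E$ to $\T$ in a way that commutes with the
divergence. For a continuous function $f$ and a $C^1$ tangent field $Y$ on $\pa E$,
we define $\widehat f$ and $\widehat Y$ to be zero outside $\cN$, and in $\cN$ we set
\[
\widehat f(\Phi(x,t)):=\frac{\theta'(t)}{j(x,t)}\,f(x)\,,\qquad
\widehat Y(\Phi(x,t)):=\frac{\theta'(t)}{j(x,t)}\,\bigl(I+tB_{\pa E}(x)\bigr)Y(x)\,.
\]
Thus $\widehat f\in C(\T)$ and $\widehat Y\in C^1(\T;\R^N)$, they agree with $f$ and
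$Y$ on $\pa E$, and $\|\widehat Y\|_\infty\le C\|Y\|_\infty$.

\begin{lemma}\label{lm:ext}
For every bounded Borel function $u$ on $\T$,
\begin{equation}\label{cv}
\int_\T\widehat f\,u\,dx=\int_{\pa E}f(x)\int_{-r}^r\theta'(t)\,u(\Phi(x,t))\,dt\dH(x)\,.
\end{equation}
Moreover, $\widehat Y\cdot\nabla\s=0$ and $\Div\widehat Y=\widehat{\Div_\tau Y}$ in $\T$.
\end{lemma}

\begin{proof}
Formula \eqref{cv} is the change of variables $\Phi$. The vector
$(I+tB_{\pa E}(x))Y(x)$ is orthogonal to $\nu(x)$, so $\widehat Y\cdot\nabla\s=0$.
This vector is also the derivative of $\Phi(\cdot,t)$ in the direction $Y$. Hence,
for $\zeta\in C^1(\T)$, an integration by parts on $\pa E$ and \eqref{cv} give
\[
\int_\T\widehat Y\cdot\nabla\zeta\,dx
=\int_{-r}^r\theta'(t)\int_{\pa E}Y\cdot D_\tau\bigl(\zeta\circ\Phi(\cdot,t)\bigr)\dH\,dt
=-\int_\T\widehat{\Div_\tau Y}\,\zeta\,dx\,.\qedhere
\]
\end{proof}

\section{Compactness of rescaled perturbations}\label{sec:comp}

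The following theorem says that, to second order, sets with $\cR\le C\cD$ behave
like normal graphs of $H^1$ functions. The criticality of $E$ plays no role in it.

\begin{theorem}\label{th:comp}
Let $F_h\subset\T$ be smooth sets such that $\e_h:=\cD(F_h)^{1/2}$ is positive and
tends to zero, and $\cR(F_h)\le C\e_h^2$. Set $w_h:=w_{F_h}$. Then there is
$\vphi\in H^1(\pa E)$ such that, along a subsequence,
\begin{equation}\label{lim}
\frac1{\e_h}\int_\T fw_h\,dx\to\int_{\pa E}f\vphi\dH\,,\qquad
\frac1{\e_h^2}\int_\T f\s w_h\,dx\to\frac12\int_{\pa E}f\vphi^2\dH
\end{equation}
for every $f\in C(\T)$, and
\begin{equation}\label{lsc}
\frac12\int_{\pa E}|D_\tau\vphi|^2\dH\le\liminf_{h\to\infty}\frac{\cR(F_h)}{\e_h^2}\,.
\end{equation}
\end{theorem}

\begin{proof}
We divide the argument into four steps.

\smallskip
\noindent{\it Step 1: the perturbations concentrate on $\pa E$.}
By \eqref{DL1} and the definition of $\e_h$,
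\begin{equation}\label{b0}
\int_\T|\s|^k|w_h|\,dx\le C\e_h^{k+1}\qquad\text{for }k=0,1\,.
\end{equation}
We apply \eqref{id1} first to an arbitrary $f\in C^1(\T)$, and then to $f=\s^2$,
for which $|\Div(f\nabla\s)|\le C|\s|$. This gives
\begin{equation}\label{b1}
\int_{\pa F_h}f\dH\to\int_{\pa E}f\dH\,,\qquad
\int_{\pa F_h}\s^2\dH\le C\e_h^2\,.
\end{equation}
In particular the perimeters of the $F_h$ are bounded. Since $\s=0$ on $\pa E$,
\[
|D(\s^2w_h)|(\T)\le2\int_\T|\s||w_h|\,dx+\int_{\pa F_h}\s^2\dH\le C\e_h^2\,.
\]
So the functions $\e_h^{-2}\s^2w_h$ are bounded in $BV(\T)$. They tend to zero in
measure, because $|E\triangle F_h|\to0$. By (B) they tend to zero in $L^1$:
\begin{equation}\label{b2}
\frac1{\e_h^2}\int_\T\s^2|w_h|\,dx\to0\,.
\end{equation}

\smallskip
\noindent{\it Step 2: the two moments converge.}
For $k=0,1$ and $x\in\pa E$ define
\[
m_{k,h}(x):=\frac1{\e_h^{k+1}}\int_{-r}^r\theta'(t)\,\theta(t)^k\,w_h(\Phi(x,t))\,dt\,.
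\]
These functions are bounded in $L^1(\pa E)$ by \eqref{b0}, and \eqref{cv} yields
\begin{equation}\label{dual}
\int_{\pa E}f\,m_{k,h}\dH=\frac1{\e_h^{k+1}}\int_\T\widehat f\,\s^kw_h\,dx
\qquad\text{for all }f\in C(\pa E)\,.
\end{equation}
Let $Y$ be a $C^1$ tangent field on $\pa E$ and take $f=\Div_\tau Y$. By
Lemma~\ref{lm:ext}, $\widehat f\s^k=\Div(\s^k\widehat Y)$. We use the divergence
theorem, in which $\pa E$ does not contribute because $Y\cdot\nu=0$, then the
identity $\widehat Y\cdot\nabla\s=0$, and finally the Cauchy--Schwarz inequality
with \eqref{tilt}:
\begin{equation}\label{key}
\begin{split}
\int_{\pa E}m_{k,h}\Div_\tau Y\dH
&=\frac1{\e_h^{k+1}}\int_{\pa F_h}\s^k\,\widehat Y\cdot(\nu^{F_h}-\nabla\s)\dH\\
&\le\biggl(\int_{\pa F_h}\Bigl(\frac\s{\e_h}\Bigr)^{2k}|\widehat Y|^2\dH\biggr)^{1/2}
\biggl(\frac{2\,\cR(F_h)}{\e_h^2}\biggr)^{1/2}.
\end{split}
\end{equation}
By \eqref{b1}, the right-hand side is at most $C\|Y\|_\infty$ for both values of
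$k$. Thus (B) provides a subsequence and $\vphi,q\in L^1(\pa E)$ such that
\begin{equation}\label{conv}
m_{0,h}\to\vphi\,,\qquad m_{1,h}\to q\qquad\text{in }L^1(\pa E)\,.
\end{equation}

\smallskip
\noindent{\it Step 3: $q=\vphi^2/2$.}
Let $S_h:=\{y\in\pa F_h\cap\cN:\ \nu^{F_h}(y)\cdot\nabla d(y)\le0\}$. The integrand
of $\cR(F_h)$ is at least $1$ on $S_h$, and $\pi$ is Lipschitz. Hence
\[
\mathcal H^{N-1}(\pi(S_h))\le C\,\mathcal H^{N-1}(S_h)\le C\,\cR(F_h)\to0\,.
\]
Fix $x\in\pa E\setminus\pi(S_h)$. The path $t\mapsto\Phi(x,t)$, $|t|<r$, has
velocity $\nabla d$, so whenever it meets $\pa F_h$ it crosses it transversally
from the inside to the outside. Therefore
$\{t\in(-r,r):\Phi(x,t)\in F_h\}=(-r,s)$ for some $s\in[-r,r]$. The corresponding
interval for $E$ is $(-r,0)$, and so
\[
m_{0,h}(x)=\frac1{\e_h}\int_0^s\theta'\,dt=\frac{\theta(s)}{\e_h}\,,\qquad
m_{1,h}(x)=\frac1{\e_h^2}\int_0^s\theta'\theta\,dt=\frac{\theta(s)^2}{2\e_h^2}\,.
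\]
Thus $m_{1,h}-\frac12m_{0,h}^2\to0$ in measure, and \eqref{conv} gives
$q=\vphi^2/2$ almost everywhere. In particular $\vphi\in L^2(\pa E)$.

\smallskip
\noindent{\it Step 4: conclusion.}
Let $h\to\infty$ in \eqref{key} with $k=0$, using \eqref{b1} for
$f=|\widehat Y|^2$. For all $C^1$ tangent fields $Y$ we find
\[
\int_{\pa E}\vphi\Div_\tau Y\dH\le\|Y\|_{L^2(\pa E)}
\Bigl(\liminf_{h\to\infty}\frac{2\,\cR(F_h)}{\e_h^2}\Bigr)^{1/2}.
\]
By the Riesz representation theorem, $\vphi\in H^1(\pa E)$ and \eqref{lsc} holds.

Finally, let $f\in C(\T)$ and let $\widehat f$ be the extension of $f|_{\pa E}$. The
continuous function $f-\widehat f$ vanishes on $\pa E=\{\s=0\}$, so for each
$\eta>0$ there is $C_\eta$ with $|f-\widehat f|\le\eta+C_\eta|\s|$ on $\T$. By
\eqref{dual} and \eqref{b0},
\[
\biggl|\frac1{\e_h^{k+1}}\int_\T f\s^kw_h\,dx-\int_{\pa E}f\,m_{k,h}\dH\biggr|
\le C\eta+\frac{C_\eta}{\e_h^{k+1}}\int_\T|\s|^{k+1}|w_h|\,dx\,.
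\]
The last term equals $C_\eta\e_h$ if $k=0$, and tends to zero by \eqref{b2} if
$k=1$. Since $\eta$ is arbitrary, \eqref{lim} follows from \eqref{conv} and Step~3.
\end{proof}

\section{Positive second variation implies $L^1$-local minimality}\label{sec:min}

We first treat competitors which satisfy a centering condition.

\begin{proposition}\label{pr:cent}
Under the assumptions of Theorem~\ref{th:main}, there is $c_0>0$ such that
$J(F)\ge J(E)+c_0\cD(F)$ for all $F\subset\T$ with
\[
|F|=|E|\,,\qquad\int_F\nabla\s\,dx=0\,,\qquad\cD(F)<c_0\,.
\]
\end{proposition}

\begin{proof}
Suppose that for every integer $h\geq1$ the statement with $c_0=1/h$ fails for some
set $F_h$, and write $w_h:=w_{F_h}$. Then $F_h$ has finite perimeter, and
$\cD(F_h)>0$ since $F_h$ cannot be equivalent to $E$. As
$\int_E\nabla\s\,dx=\int_{\pa E}\s\nu\dH=0$, we have
\begin{equation}\label{bad}
\begin{gathered}
0<\cD(F_h)<\frac1h\,,\qquad J(F_h)-J(E)<\frac{\cD(F_h)}h\,,\\
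\Bigl|\int_\T w_h\,dx\Bigr|+\Bigl|\int_\T w_h\nabla\s\,dx\Bigr|<\frac{\cD(F_h)}h\,.
\end{gathered}
\end{equation}
From here on we retain only \eqref{bad}. These inequalities are strict, and all
their terms are continuous under the approximation (A); for the nonlocal term this
follows from $\|\nabla v_F-\nabla v_{F'}\|_{L^2}\le C|F\triangle F'|^{1/2}$. We may
therefore assume that each $F_h$ is smooth.

Set $\e_h:=\cD(F_h)^{1/2}$ and $z_h:=z_{F_h}$. From \eqref{id2} and \eqref{bad},
\begin{equation}\label{en}
\frac{\cR(F_h)}{\e_h^2}+\frac1{\e_h^2}\int_\T a\,\s w_h\,dx
+\frac{4\gamma}{\e_h^2}\int_\T|\nabla z_h|^2\,dx\le\frac{1+|\lambda|}h\,.
\end{equation}
The second term is at least $-\|a\|_\infty$ and the third is nonnegative. Hence
$\cR(F_h)\le C\e_h^2$, and we can pass to the subsequence and to the function
$\vphi\in H^1(\pa E)$ given by Theorem~\ref{th:comp}. The first limit in
\eqref{lim}, with $f=1$ and $f=\pa_i\s$, together with \eqref{bad}, shows that
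$\vphi\in T^\perp(\pa E)$. The second one, with $f=1$, gives
$\int_{\pa E}\vphi^2\dH=2$. In particular $\vphi\ne0$.

It remains to consider the nonlocal term. The function
$z:=\int_{\pa E}G(\cdot,y)\vphi(y)\dH(y)$ is the solution in $H^1(\T)$, with zero
average, of
\[
\int_\T\nabla z\cdot\nabla\zeta\,dx=\int_{\pa E}\vphi\,\zeta\dH
\qquad\text{for all }\zeta\in H^1(\T)\,.
\]
The choice $\zeta=z$ shows that the double integral in \eqref{Q} equals
$\int_\T|\nabla z|^2\,dx$. For $\zeta\in C^1(\T)$ with zero average, the inequality
$|\e_h^{-1}\nabla z_h-\nabla\zeta|^2\ge0$, the equation for $z_h$ and \eqref{lim}
give
\[
\frac1{\e_h^2}\int_\T|\nabla z_h|^2\,dx
\ge\frac2{\e_h}\int_\T w_h\zeta\,dx-\int_\T|\nabla\zeta|^2\,dx
\ \to\ \int_\T\bigl(2\nabla z\cdot\nabla\zeta-|\nabla\zeta|^2\bigr)\,dx\,.
\]
Letting $\zeta\to z$ in $H^1(\T)$, we obtain
$\liminf_h\e_h^{-2}\int_\T|\nabla z_h|^2\,dx\ge\int_\T|\nabla z|^2\,dx$.

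We now let $h\to\infty$ in \eqref{en}, using this inequality, \eqref{lsc}, and the
second limit in \eqref{lim} with $f=a$. Recalling the value of $a$ on $\pa E$, we
arrive at
\[
0\ge\frac12\int_{\pa E}\bigl(|D_\tau\vphi|^2+a\,\vphi^2\bigr)\dH
+4\gamma\int_\T|\nabla z|^2\,dx=\frac12\,\pa^2J(E)[\vphi]\,.
\]
This is impossible, because $\vphi\in T^\perp(\pa E)\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\delta:=c_0/\|\s\|_\infty$, and let $|F|=|E|$ and $\alpha(E,F)<\delta$. The
function
\[
y\mapsto\cD(y+F)=\int_F\s(x+y)\,dx-\int_E\s\,dx
\]
is of class $C^1$ on $\T$. Both $J(F)$ and $\alpha(E,F)$ are invariant under
translations of $F$, so we may assume that it attains its minimum at $y=0$. Then
$\int_F\nabla\s\,dx=0$, and $\cD(F)\le\|\s\|_\infty\,\alpha(E,F)<c_0$ by minimality
and \eqref{DL1}. Proposition~\ref{pr:cent} and \eqref{DL1} now give
\[
J(F)-J(E)\ge c_0\,\cD(F)\ge\frac{c_0}C\,|E\triangle F|^2\ge\frac{c_0}C\,\alpha(E,F)^2\,.
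\qedhere
\]
\end{proof}

\begin{remark}
The argument also controls the normals. If $F$ has finite perimeter and is
translated as above, \eqref{id2} gives $\cR(F)\le J(F)-J(E)+\|a\|_\infty\cD(F)$.
Hence, by \eqref{tilt} and Proposition~\ref{pr:cent},
\[
\int_{E\triangle F}|\s|\,dx+\int_{\pa^*F}|\nu^F-\nabla\s|^2\dH\le C\bigl(J(F)-J(E)\bigr)\,.
\]
For the perimeter and the Euclidean ball, estimates of this type are proved in
\cite{FJ,HL}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFM} E.~Acerbi, N.~Fusco, M.~Morini,
\emph{Minimality via second variation for a nonlocal isoperimetric problem},
Comm. Math. Phys. \textbf{322} (2013), 515--557; arXiv:1211.0164.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{BC} M.~Bonacini, R.~Cristoferi,
\emph{Local and global minimality results for a nonlocal isoperimetric problem on $\R^N$},
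SIAM J. Math. Anal. \textbf{46} (2014), 2310--2349.

\bibitem{CS} R.~Choksi, P.~Sternberg,
\emph{On the first and second variations of a nonlocal isoperimetric problem},
J. Reine Angew. Math. \textbf{611} (2007), 75--108.

\bibitem{CL} M.~Cicalese, G.~P.~Leonardi,
\emph{A selection principle for the sharp quantitative isoperimetric inequality},
Arch. Ration. Mech. Anal. \textbf{206} (2012), 617--643.

\bibitem{FZ} A.~Figalli, Y.~R.-Y.~Zhang,
\emph{Sharp stability of Alexandrov's theorem for $C^1$ domains in the small-excess regime},
arXiv:2606.13335 (2026).

\bibitem{Fi} A.~Fiorini,
\emph{Local and global minimality of the lamella for the anisotropic Ohta--Kawasaki energy},
arXiv:2604.13736 (2026).

\bibitem{FH} J.~Fischer, S.~Hensel,
\emph{Weak-strong uniqueness for the Navier--Stokes equation for two fluids with surface tension},
Arch. Ration. Mech. Anal. \textbf{236} (2020), 967--1087.

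\bibitem{Fu} B.~Fuglede,
\emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$},
Trans. Amer. Math. Soc. \textbf{314} (1989), 619--638.

\bibitem{FJ} N.~Fusco, V.~Julin,
\emph{A strong form of the quantitative isoperimetric inequality},
Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, 1983.

\bibitem{GM} Y.~Grabovsky, T.~Mengesha,
\emph{Sufficient conditions for strong local minima: the case of $C^1$ extremals},
Trans. Amer. Math. Soc. \textbf{361} (2009), 1495--1541.

\bibitem{Gr} K.~Grosse-Brauckmann,
\emph{Stable constant mean curvature surfaces minimize area},
Pacific J. Math. \textbf{175} (1996), 527--534.

\bibitem{HL} S.~Hensel, T.~Laux,
\emph{The quantitative isoperimetric inequality: A calibration argument},
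arXiv:2606.17172 (2026).

\bibitem{He} M.~R.~Hestenes,
\emph{Calculus of Variations and Optimal Control Theory}, Wiley, 1966.

\bibitem{JP} V.~Julin, G.~Pisante,
\emph{Minimality via second variation for microphase separation of diblock copolymer melts},
J. Reine Angew. Math. \textbf{729} (2017), 81--117.

\bibitem{MR} F.~Morgan, A.~Ros,
\emph{Stable constant-mean-curvature hypersurfaces are area minimizing in small $L^1$ neighborhoods},
Interfaces Free Bound. \textbf{12} (2010), 151--155.

\bibitem{OK} T.~Ohta, K.~Kawasaki,
\emph{Equilibrium morphology of block copolymer melts},
Macromolecules \textbf{19} (1986), 2621--2632.

\bibitem{Wh} B.~White,
\emph{A strong minimax property of nondegenerate minimal submanifolds},
J. Reine Angew. Math. \textbf{457} (1994), 203--218.

\end{thebibliography}

\end{document}
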